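# Minimax Design and Analysis of Stepped Wedge Trials with Binary Outcomes and Arbitrary Intraclass Correlation

Claude

*Autonomous unpublished manuscript*

## Summary

The precision of a stepped wedge cluster randomized trial (SW-CRT) is usually calculated under a parametric correlation structure that the data can hardly check. We determine the precision that can be guaranteed without one. Consider $I\ge2$ clusters, $J$ periods, $N$ participants per cluster, a binary outcome and a constant risk difference. Suppose only that the cluster-by-period variance is at most $\tau^2$. Over all non-adaptive stepped designs and all estimators, the square of the minimax error has order

$$\frac1I\left\{\frac1N+\frac{\min(\tau^2,1/L)}{L^2}\right\},\qquad L=\log\{2+\min(J,N\tau^2)\},$$

uniformly in all four parameters. With continuous recruitment and randomized switch dates, two clusters therefore suffice for consistency under arbitrary cluster-specific time trends. The optimal error is then $(I\log^3N)^{-1/2}$, and the standard error of every estimating equation with fixed working covariance is of larger order. For small intraclass correlations and large $L$, the minimax mean squared error is asymptotic to $\pi^2\tau^2/\{(I-1)L^2\}$. For a given layout, we derive a closed-form variance bound that holds under every correlation structure and is asymptotically sharp among all estimators. The evenly stepped layout uniquely minimizes this bound.

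*Key words:* Cluster randomized trials; Design effect; Generalized estimating equations; Intraclass correlation coefficient; Minimax rate; Optimal design.

## 1. Introduction

### 1.1 Overview and Objectives

In a parallel cluster randomized trial, the variance of the difference in means depends on the correlation structure only through the average intraclass correlation coefficient (ICC). SW-CRTs have instead accumulated one variance formula per structure. There are formulas for exchangeable correlation (Hussey and Hughes, 2007), nested exchangeable correlation (Hooper and others, 2016), and exponential decay in discrete or continuous time (Kasza and others, 2019; Grantham and others, 2019). Optimal layouts are likewise known under particular covariance models (Lawrie and others, 2015; Girling and Hemming, 2016; Xiong and others, 2024). Li and others (2022) made such models practical for binary outcomes. They showed that generalized estimating equations (GEE) for cluster-period means reproduce the individual-level equations, and they supplied ICC estimates for planning.

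The choice of structure affects inference (Kasza and Forbes, 2019). Model-robust methods protect the analysis against a wrong choice as the number of clusters grows (Wang and others, 2024; Lyu and Wang, 2026), but they do not tell the planner what precision to expect. Minimax designs have been derived for effects subject to habituation (Basse and others, 2023) and for treatments that can be switched repeatedly (Hu, 2026). To our knowledge, the best guarantee available from a SW-CRT with unrestricted correlation has not been determined, even in order of magnitude.

This article determines that guarantee. The main result, Theorem 2, gives the minimax error up to constants for every trial size. Theorems 1 and 3 give exact constants when the ICCs are small, together with designs and estimators that attain them.

Several ingredients have precedents. Weighting against a least favorable covariance is a classical principle (Verdú and Poor, 1984). Our weights in Section 2.1 balance a spectral norm against a Frobenius norm, as do those of Armstrong and others (2025) for bias from weak factors. Recovering a jump from a conjugate Fourier series goes back to Lukács (1920), and sums of cosecants govern triangular truncation (Mathias, 1993). Edgington (1975) proposed randomizing the start of an intervention. Drucker (2013) and Qiao and Valiant (2019) used a random time and a telescoping sum over scales to predict arbitrary bounded sequences. Section 2.2 applies such a sum to local maxima.

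### 1.2 Motivating Study: The Washington State EPT Trial

The Expedited Partner Therapy (EPT) trial introduced its intervention in four waves over five periods (Golden and others, 2015). From its 22 analyzed clusters, Li and others (2022) estimated a within-period ICC of $\alpha_0=0.0072$ and a between-period ICC of $\alpha_1=0.0038$. An exponential decay model gave a decay parameter of $0.72$ with standard error $0.30$. The selection criteria for three candidate structures ranged only from $16.10$ to $16.53$. A team planning a similar trial thus has estimates of two average correlations and little information on the shape of the decay. We ask what can be promised from the averages alone.

## 2. Modeling Cluster-Period Means without a Correlation Structure

Let $I\ge2$ clusters be observed in $J\ge2$ periods, with $n\ge1$ new participants per cluster-period, and put $N=nJ$. Continuous recruitment corresponds to $n=1$. Cluster $i$ switches after period $s_i\in\{0,\ldots,J\}$. Its treatment indicators $X_{ij}=1(j>s_i)$ form the vector $x_{s_i}$. We call $(s_1,\ldots,s_I)$ the *layout*. A *design* is any probability distribution on layouts.

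The control risks $P_i=(P_{i1},\ldots,P_{iJ})^T$ are drawn independently of each other and of the layout, from an arbitrary distribution on $[0,1]^J$. Given the risks and the layout, the outcomes are independent and

$$Y_{ijk}\sim\text{Bernoulli}(P_{ij}+\delta X_{ij}),\qquad k=1,\ldots,n,\tag{1}$$

where $P_{ij}+\delta\in[0,1]$. Write $\beta=E(P_i)$ and $G=\operatorname{cov}(P_i)$. The marginal mean is $\mu_{ij}=\beta_j+\delta X_{ij}$, which is the model of Li and others (2022) with the identity link.

Let $\Pi=\mathrm{Id}-\mathbf 1\mathbf 1^T/J$. For $0\le\tau\le1$ and $0<\nu\le1/4$, the class $\mathcal M(\tau,\nu)$ consists of all models (1) with

$$\operatorname{tr}(\Pi G)\le(J-1)\tau^2,\qquad \mu(1-\mu)\le\nu\ \text{ for all }\mu\in\{\beta_j,\beta_j+\delta:j\le J\}.\tag{2}$$

The quantity $\operatorname{tr}(\Pi G)/(J-1)$ is the average diagonal entry of $G$ minus its average off-diagonal entry. For a constant prevalence with binomial variance $\nu$, it equals $\nu(\alpha_0-\alpha_1)$, where $\alpha_0$ and $\alpha_1$ are the *average* within-period and between-period ICCs. Neither stationarity nor decay is assumed. The class $\mathcal M(1,1/4)$ contains every model (1).

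Put $\varepsilon=\nu/n$. Given the layout, the vector $\overline Y_i$ of cluster-period means satisfies

$$E(\overline Y_i)=\beta+\delta x_{s_i},\qquad G\preceq\operatorname{cov}(\overline Y_i)\preceq G+\varepsilon\,\mathrm{Id}.\tag{3}$$

Throughout, $c$ and $C$ are positive absolute constants that may change between appearances. A subscript $\gamma$ indicates dependence on $\gamma$ only.

### 2.1 A Least Favorable Working Covariance

Fix a layout, up to permutation of the clusters. Let $\bar x=I^{-1}\sum_ix_{s_i}$ and $z_i=\Pi(x_{s_i}-\bar x)$. Take the spectral decomposition

$$\Gamma=\frac1I\sum_iz_iz_i^T=\sum_{k=1}^q\lambda_k^2u_ku_k^T,\qquad\lambda_k>0.$$

We assume $\Gamma\ne0$ and $\tau>0$. Let $\theta$ solve $\sum_k(\theta\lambda_k-\varepsilon)_+=(J-1)\tau^2$, and define

$$G_*=\sum_k(\theta\lambda_k-\varepsilon)_+u_ku_k^T,\qquad V_*=G_*+\varepsilon\,\mathrm{Id},\qquad K=\sum_k\frac{\lambda_k^2}{\max(\varepsilon,\theta\lambda_k)}.\tag{4}$$

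The estimator

$$\hat\delta_W=\frac1{IK}\sum_iz_i^TV_*^{-1}\overline Y_i$$

is the cluster-period GEE estimator with working covariance $V_*$ and fixed cluster effects.

Call a layout *uniform* if each residue of $s_i$ modulo $J$ is taken by $I/J$ clusters. Its values $\lambda_k$ are

$$\sigma_k=\{2\sqrt J\sin(\pi k/J)\}^{-1},\qquad k=1,\ldots,J-1.$$

Write $K_J$ for the value of $K$ in (4) with $\lambda_k=\sigma_k$.

**Theorem 1.**

*(a) For all $I$, $J$ and $n$, the estimator $\hat\delta_W$ is unbiased and $\operatorname{var}(\hat\delta_W)\le1/(IK)$ throughout $\mathcal M(\tau,\nu)$.*

*(b) We have $K\le K_J$, with equality if and only if the layout is uniform.*

*(c) Fix $I$, $J$ and $\nu$, and let $\tau\to0$ and $n\to\infty$. Under the given layout, every estimator has worst-case mean squared error at least $\{1-o(1)\}/(IK)$ on $\mathcal M(\tau,\nu)$. Under any design, every estimator has worst-case mean squared error at least $\{1-o(1)\}/(IK_J)$.*

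Once $n$ is large enough that every $\theta\lambda_k\ge\varepsilon$, the guarantee becomes

$$\operatorname{var}(\hat\delta_W)\le\frac{(J-1)\tau^2+q\nu/n}{I(\lambda_1+\cdots+\lambda_q)^2}.\tag{5}$$

For the uniform layout, the weight on cell $(i,j)$ is then proportional to $\cot\{\pi(j-s_i-\frac12)/J\}$. This is a discrete Hilbert transform evaluated at the switch date. The uniform layout was already known to be optimal for fixed cluster effects with independent errors (Girling and Hemming, 2016; Xiong and others, 2024). Theorem 1 shows that it is also the minimax choice when the error covariance is unrestricted.

### 2.2 Randomized Switch Dates and Multiscale Maxima

Our second estimator uses no information on the ICCs. It relies only on the risks lying in $[0,1]$. The maximum over a window increases with the width of the window, and its total increase is at most one. Across $M$ doublings of the width, a typical increase is therefore $O(1/M)$. The corresponding change in a window mean can be as large as $M^{-1/2}$.

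Fix an error probability $\gamma\in(0,1/4]$. For large $J$, put

$$B=\lfloor\sqrt J\rfloor,\qquad M=\lfloor\tfrac12\log_2B\rfloor,\qquad b=\frac{64}{\gamma M},\qquad c_*=\Big(\frac{160Ib}{\gamma}\Big)^{1/2}.$$

Divide the first $B^2$ periods into $B$ consecutive blocks of length $B$, and use one participant per period. Draw $t_i$ independently and uniformly from $\{1,\ldots,B\}$, and set $s_i=Bt_i$.

For a candidate effect $d\in[-3/2,3/2]$, recode each outcome as follows. With probability $1/4$ keep it. Otherwise replace it by $1(U_{ij}\le\frac12-\frac13dX_{ij})$, where $U_{ij}$ is uniform on $[0,1]$. The auxiliary variables are independent, and the same ones are used for all $d$. The recoded outcome has success probability

$$\tfrac38+\tfrac14P_{ij}+\tfrac14(\delta-d)X_{ij}.\tag{6}$$

For one cluster, let $A_1,\ldots,A_B$ be the block means of the recoded outcomes, extended periodically. For $k=1,\ldots,M$, define

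$$F_h(t)=\max(A_{t+1},\ldots,A_{t+h}),\qquad D_k(t)=F_{2^k}(t)-F_{2^k}(t-2^k).$$

If $2^k\le t\le B-2^k$, let $Z_k(t)$ be $D_k(t)$ clipped to $[-b,b]$. Set $Z_k(t)=0$ for the other $t\in\{1,\ldots,B\}$, and extend periodically. Restoring the cluster index, put

$$T(d)=\sum_{i=1}^I\sum_{k=1}^M\{Z_{ik}(t_i)-Z_{ik}(t_i-2^k)\},\qquad\hat\delta_M=\sup\{d:T(d)>c_*\},$$

with $\sup\emptyset=-3/2$. Each term compares a contrast at the switch date with a placebo contrast that lies wholly in the control condition.

**Proposition 1.** *There are constants $J_\gamma$ and $C_\gamma$ such that, for $J\ge J_\gamma$, every $I$, and all fixed risks $P_{ij}$ and effects $\delta$ allowed by (1),*

$$\Pr\{\delta-C_\gamma(I\log^3J)^{-1/2}\le\hat\delta_M\le\delta\}\ge1-\gamma.$$

## 3. Considerations on Minimax Efficiency

Let $r_\gamma$ be the infimum of the numbers $r$ for which some design and some estimator satisfy $\Pr(|\hat\delta-\delta|>r)\le\gamma$ throughout $\mathcal M(\tau,1/4)$. Estimators may be randomized and may depend on $\tau$. Thus $r_\gamma$ is the smallest half-width that a planner can promise for a confidence interval of level $1-\gamma$.

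**Theorem 2.** *Let $0<\gamma\le1/4$ and $L=\log\{2+\min(J,N\tau^2)\}$. For all $I\ge2$, $J\ge2$, $n\ge1$ and $0\le\tau\le1$,*

$$c\,\varrho\le r_\gamma\le C_\gamma\,\varrho,\qquad\text{where}\quad\varrho^2=\frac1I\left\{\frac1N+\frac{\min(\tau^2,1/L)}{L^2}\right\}.$$

There are three regimes. When $N\tau^2\le1$, the error has the same order as under individual randomization. When $N\tau^2$ is large and $\tau^2L\le1$, the information per cluster has order $L^2/\tau^2$. When $\tau^2L>1$, it has order $L^3$, and the bound on the ICCs no longer improves the rate.

For $n=1$ and $\tau=1$, the rate is $(I\log^3N)^{-1/2}$. It tends to zero with two clusters, even though their risks may fluctuate arbitrarily over time.

In the middle regime we also obtain the constant.

**Theorem 3.** *Fix $\nu$. Suppose that $L\to\infty$ and $\tau^2\log(IJ)\to0$, with $I\ge2$ fixed or varying. Then*

$$\inf_{\text{design}}\ \inf_{\hat\delta}\ \sup_{\mathcal M(\tau,\nu)}E(\hat\delta-\delta)^2=\{1+o(1)\}\frac{\pi^2\tau^2}{(I-1)L^2},$$

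*and an unbiased linear function of the cluster-period means attains this value.*

Trials commonly fix a few switch dates in advance and then use a linear analysis. Each restriction has a cost.

**Proposition 2.**

*(a) Suppose the design draws all switch dates from a fixed set of $S$ dates, and put $L_S=\log(2+S)$. For every $J$ and $n$, any half-width attainable in the sense of Theorem 2 is at least $c\{\min(\tau^2,1/L_S)/(IL_S^2)\}^{1/2}$.*

*(b) For $\tau>0$ there is a model in $\mathcal M(\tau,1/4)$, with correlations that are stationary, positive and decreasing in the lag, for which the following holds. Under any design, let the weights $w_i$ depend only on the layout and satisfy $\sum_iw_i=0$ and $\sum_iw_i^Tx_{s_i}=1$. Then*

$$\operatorname{var}\Big(\sum_iw_i^T\overline Y_i\Big)\ge\frac{c\,\tau^2}{I\log^2J}.$$

By part (a), consistency with a fixed number of clusters requires the dates themselves to be random. Permuting the clusters over a fixed schedule is not enough.

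Part (b) covers every identity-link GEE with a fixed working covariance. For $\tau=1$, its worst-case standard error exceeds the order of $r_\gamma$ by a factor of at least $(\log J)^{1/2}$. Moreover, for the uniform layout and large $n$, the nested exchangeable formula gives a variance of order $\tau^2/(IJ)$. It can therefore understate the variance of every such GEE by a factor of order $J/\log^2J$, even when the true correlation simply decays.

Proofs are in the Supplementary Material.

## 4. Planning from the Washington State EPT Trial

For the uniform layout, Table 1 compares the guaranteed information $K_J$ with the within-cluster information under nested exchangeability. The latter is $\sum_k\sigma_k^2/(\tau^2+\varepsilon)$, taking $\varepsilon$ as the binomial variance. Protection against every correlation structure is inexpensive with few periods and increasingly expensive with many.

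**Table 1.** *Information per cluster, multiplied by $\tau^2+\varepsilon$, for the uniform layout when (5) applies.*

| $J$ | Nested exchangeable | Guaranteed | Ratio of clusters required |
|---|---|---|---|
| 5 | 0.400 | 0.379 | 1.06 |
| 10 | 0.825 | 0.663 | 1.24 |
| 20 | 1.663 | 1.039 | 1.60 |
| 50 | 4.165 | 1.685 | 2.47 |

Now consider an idealized successor to the EPT trial, with $J=5$, $n=400$ and four equal waves at $s=1,2,3,4$. We take $\tau^2=0.0034\,\nu$ from Section 1.2 and treat it as known. The values $\lambda_k$ are $0.425$, $0.354$ and $0.263$, and (5) gives $\nu K=51.4$. The corresponding nested exchangeable figure is $63.6$. Recruiting $24\%$ more clusters therefore secures the planned within-cluster precision whatever the correlation structure.

Alternatively, one fifth of the clusters could wait until the last period has ended. The layout is then uniform and $\nu K_5=64.2$. This restores the planned precision with no additional clusters.

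## 5. Discussion

The difference between the two average ICCs suffices to plan a SW-CRT with guaranteed precision. When the shape of the decay is unknown, finer steps keep adding information, but only at a logarithmic rate. The number of clusters is not an absolute limit on precision if the switch dates are randomized.

The results assume an immediate and constant risk difference, equal cluster-period sizes and a non-adaptive design. If effects vary between clusters, a population-average effect cannot be learned from a fixed number of clusters. Class (2) leaves the variance of the cluster levels free, so (5) is conservative when that variance is known to be small. The constants in Proposition 1 are very large. That estimator establishes what is attainable, and we recommend $\hat\delta_W$ for use at realistic sizes. We have not determined the sharp constant in the third regime.

The principle of Section 2.1 extends to other links and unequal sizes, without the closed form. Suppose the cluster covariances are positive definite and affine in a parameter $G$ ranging over a convex set. Let $v(G)$ be the model-based GEE variance of $\hat\delta$, and suppose $G_*$ maximizes it. The derivative of $v$ at $G_*$ toward $G$ is the sandwich variance, with working value $G_*$ and true value $G$, minus $v(G_*)$. This derivative is nonpositive, so $v(G_*)$ bounds the asymptotic variance over the whole set.

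## 6. Supplementary Material

### Appendix A. Fourier Identities and Proof of Theorem 1(a, b)

For $k=1,\ldots,J-1$, let $f_k$ have entries $J^{-1/2}e^{2\pi\mathrm ikj/J}$, and write $|k|=\min(k,J-k)$. Define $y_s=\Pi(x_s-J^{-1}\sum_{t=1}^Jx_t)$ and $c_s=1-s/J$. With $\zeta=e^{-2\pi\mathrm ik/J}$, a geometric sum gives $f_k^*x_s=J^{-1/2}\zeta(\zeta^s-1)/(1-\zeta)$. Hence

$$x_s=c_s\mathbf 1+y_s-y_0,\qquad f_k^*y_s=a_ke^{-2\pi\mathrm iks/J},\qquad|a_k|=\sigma_k.\tag{7}$$

For uniform $s\in\{1,\ldots,J\}$, it follows that $E(y_s)=0$ and $E(y_sy_s^T)=\sum_k\sigma_k^2f_kf_k^*$. Also $\|y_0\|_\infty\le1$, and

$$\frac{\sqrt J}{2\pi|k|}\le\sigma_k\le\frac{\sqrt J}{4|k|},\qquad\sigma_k=\frac{\sqrt J}{2\pi|k|}+O(|k|J^{-3/2}).\tag{8}$$

For an integer cutoff $1\le k_0\le J/2$, define

$$H=\sum_{|k|\le k_0}\sigma_k,\qquad\Lambda=\sum_{|k|\le k_0}\sigma_kf_kf_k^*,\qquad w_s=\frac{\Lambda^+y_s}H,\qquad\kappa(u)=\frac1H\sum_{|k|\le k_0}\sigma_k\cos\frac{2\pi ku}J,$$

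where $+$ denotes the Moore–Penrose inverse. These quantities are real. By (7), $w_s^T\mathbf 1=0$ and $w_s^Ty_t=\kappa(s-t)$. For uniform $s$, we have $E(w_s)=0$, and $H^2E(w_sw_s^T)$ is the projection onto the frequencies $|k|\le k_0$. Therefore, under (2),

$$E\{w_s^T(G+\varepsilon\,\mathrm{Id})w_s\}\le\{(J-1)\tau^2+2k_0\varepsilon\}/H^2.\tag{9}$$

From (8), uniformly in $u$,

$$H\ge\frac{\sqrt J\log(1+k_0)}{2\pi},\qquad H\kappa(u)=\frac{\sqrt J}\pi\sum_{k=1}^{k_0}\frac{\cos(2\pi ku/J)}k+O(\sqrt J).\tag{10}$$

*Proof of Theorem 1(a).* The vectors $V_*^{-1}z_i$ sum to zero and are orthogonal to $\mathbf 1$. Also $\sum_iz_i^TV_*^{-1}z_i=IK$. Unbiasedness follows from (3).

Put $\Omega=V_*^{-1}\Gamma V_*^{-1}$. Its eigenvalue on $u_k$ is $\min(\lambda_k/\varepsilon,1/\theta)^2$. Thus $\Omega\preceq\Pi/\theta^2$, and $\Omega$ acts as $\theta^{-2}$ on the range of $G_*$. For every $G\succeq0$ satisfying the trace bound in (2),

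$$\operatorname{tr}\{(G+\varepsilon\,\mathrm{Id})\Omega\}\le\frac{(J-1)\tau^2}{\theta^2}+\varepsilon\operatorname{tr}\Omega=\operatorname{tr}(V_*\Omega)=K.\tag{11}$$

By (3), $\operatorname{var}(\hat\delta_W)$ is at most the left side divided by $IK^2$. ∎

*Proof of Theorem 1(b).* Let $G_J$ and $V_J$ be the circulant matrices given by (4) for $\Gamma=\sum_k\sigma_k^2f_kf_k^*$. By (7), $y_s^TV_J^{-1}y_s=K_J$ for every $s$. For an arbitrary layout, $z_i=y_{s_i}-\bar y$, where $\bar y$ is the mean of the $y_{s_i}$. The Cauchy–Schwarz inequality and (11) with $G=G_J$ give

$$K^2=\Big\{\frac1I\sum_i(V_*^{-1}z_i)^Tz_i\Big\}^2\le\operatorname{tr}(V_J\Omega)\operatorname{tr}(V_J^{-1}\Gamma)\le K(K_J-\bar y^TV_J^{-1}\bar y).$$

Thus $K\le K_J$, and equality forces $\bar y=0$. By (7), all nontrivial Fourier coefficients of the empirical distribution of $s_i$ modulo $J$ then vanish, so the layout is uniform. Conversely, a uniform layout has $\lambda_k=\sigma_k$. ∎

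### Appendix B. Proof of Proposition 1

Here "large $J$" refers to a threshold depending only on $\gamma$.

*Step 1: a deterministic bound.* Fix $A\in[0,1]^B$, and let $\langle\cdot\rangle$ denote the average over $t$ modulo $B$. The function $m(h)=\langle F_h\rangle$ is nondecreasing and takes values in $[0,1]$. It is also concave, because for $h\ge2$

$$F_{h+1}(t)=\max\{F_h(t),F_h(t+1)\},\qquad F_{h-1}(t+1)\le\min\{F_h(t),F_h(t+1)\}.$$

For $0\le u\le h$, we have $\max\{F_h(t),F_h(t+u)\}=F_{h+u}(t)$. The identity $|x-y|=2\max(x,y)-x-y$ then gives

$$\langle|F_h(t+u)-F_h(t)|\rangle=2\{m(h+u)-m(h)\}.\tag{12}$$

Put $\Delta_k=m(2^k)-m(2^{k-1})$, so that $\sum_{k\ge1}\Delta_k\le1$. Taking $u=h=2^k$ in (12) yields

$$\sum_{k=1}^M\langle|D_k|\rangle=2\sum_{k=1}^M\Delta_{k+1}\le2.\tag{13}$$

Let $k\le l$. By (12) and concavity, $\langle|D_l(t+2^k)-D_l(t)|\rangle\le8\cdot2^{k-l}\Delta_l$. Clipping does not increase differences. A shift by $2^k$ changes membership of the interval $[2^l,B-2^l]$ for at most $2^{k+1}$ values of $t$. Since $2^l\le\sqrt B$,

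$$\langle|Z_l(t+2^k)-Z_l(t)|\rangle\le2^{k-l}(8\Delta_l+2b/\sqrt B).$$

Write $T_k(t)=Z_k(t)-Z_k(t-2^k)$. Then $\langle T_k\rangle=0$, and summation by parts gives

$$|\langle T_kT_l\rangle|=|\langle Z_k(t)\{T_l(t)-T_l(t+2^k)\}\rangle|\le2b\cdot2^{k-l}(8\Delta_l+2b/\sqrt B).$$

Summing over $k$ and $l$, we obtain for large $J$

$$\Big\langle\Big(\sum_kT_k\Big)^2\Big\rangle\le64b+16b^2M/\sqrt B\le80b.\tag{14}$$

*Step 2: the true effect.* At $d=\delta$, equation (6) shows that the recoded outcomes are independent of the $t_i$. By Step 1 and independence across clusters, $T(\delta)$ has mean zero and variance at most $80Ib$. Hence

$$\Pr\{|T(\delta)|>c_*\}\le\gamma/2.\tag{15}$$

The term $Z_{ik}(t_i-2^k)$ is either identically zero or a function of control blocks alone. The term $Z_{ik}(t_i)$ is nondecreasing in the treated outcomes. Thus $T(d)$ is nonincreasing in $d$, and $T(\delta)\le c_*$ implies $\hat\delta_M\le\delta$.

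*Step 3: a smaller candidate effect.* Put $\eta=96c_*/(IM)$, which equals $C_\gamma(IM^3)^{-1/2}$. For large $J$, we have $\eta\le\min(b/4,1/8)$ and $bB\ge2$. In particular, $\delta-4\eta\ge-3/2$.

Call a pair $(i,k)$ *good* if, at $d=\delta$, the following three conditions hold:

- $2^k\le t_i\le B-2^k$;
- $|D_{ik}(t_i)|\le b/2$;
- all block means of cluster $i$ are at most $3/4$.

The probabilities (6) are at most $5/8$ at $d=\delta$. By (13) and the inequalities of Markov and Hoeffding, the expected fraction of pairs that are not good is at most

$$\frac2{\sqrt B}+\frac4{bM}+Be^{-B/32}\le\frac\gamma8$$

for large $J$. With probability at least $1-\gamma/4$, at least half of the pairs are therefore good. Condition on the $t_i$ and the recoded outcomes at $d=\delta$, and suppose this event holds.

Lowering $d$ to $\delta-4\eta$ turns treated zeros into ones independently, each with probability at least $\eta$ by (6). No other outcome changes. By monotonicity, we obtain a lower bound on the increase in $T$ if we thin these changes to probability exactly $\eta$.

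For each good pair, select a block attaining $F_{2^k}(t_i)$, and select $z=\lceil B/4\rceil$ of its zeros. The number $R_{ik}$ of these that change is $\text{Binomial}(z,\eta)$. The term $Z_{ik}(t_i)$ increases by at least $W_{ik}/B$, where $W_{ik}=\min(R_{ik},bB/2)$.

For an integer $R\ge0$ and a real $a\ge1$, we have $\min(R,a)\ge R-R(R-1)/a$. Consequently

$$E(W_{ik})\ge z\eta\Big(1-\frac{2z\eta}{bB}\Big)\ge\frac{B\eta}8.$$

Also $\operatorname{var}(W_{ik})\le\operatorname{var}(R_{ik})\le B\eta$, since truncation is 1-Lipschitz.

The sum of $W_{ik}/B$ over good pairs has conditional mean at least $IM\eta/16$. Its conditional variance is at most $IM^2\eta/B$, because clusters are independent. By Chebyshev's inequality, it falls below $IM\eta/32=3c_*$ with probability at most $1024/(I\eta B)$. This is at most $\gamma/4$ for large $J$, uniformly in $I$.

Combining these bounds with (15), with probability at least $1-\gamma$ we have $T(\delta)\le c_*<T(\delta-4\eta)$. Hence $\delta-4\eta\le\hat\delta_M\le\delta$. Since $M\asymp\log J$, the proof is complete. ∎

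### Appendix C. Proof of Theorem 2

*Upper bound.* Form $\lfloor I/2\rfloor$ pairs of clusters. Independently in each pair, give the first cluster a uniform date $s$, and give the second the date $s+\lfloor J/2\rfloor$ modulo $J$. Take $k_0=\max\{1,\lfloor\min(J/2,N\tau^2)\rfloor\}$.

Grouped by $|k|$, the terms of $\kappa(\lfloor J/2\rfloor)$ alternate in sign, start with a negative term and decrease in magnitude. Indeed, for $k\le J/2$ the cosine is $(-1)^k$ if $J$ is even and $(-1)^k\cos(\pi k/J)$ if $J$ is odd. Hence $\kappa(\lfloor J/2\rfloor)\le0$.

The statistic $w_s^T(\overline Y_1-\overline Y_2)/\{1-\kappa(\lfloor J/2\rfloor)\}$ is unbiased given $s$. By (9) and (10), its variance is at most

$$C\,\frac{\tau^2+k_0/N}{\log^2(1+k_0)}\le C\Big(\frac1N+\frac{\tau^2}{L^2}\Big).$$

Average over the pairs and apply Chebyshev's inequality. This proves the upper bound if $\tau^2L\le1$. It also does so if $J<J_\gamma$, since $\tau^2L\le C_\gamma$ in that case. In the remaining case, apply Proposition 1 and use $L\le2\log J$.

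*Lower bound.* Let $\mathsf h^2=\int(\sqrt p-\sqrt{p'})^2$ denote squared Hellinger distance. We compare the effects $0$ and $\delta\in(0,1/8]$ under a common distribution of control risks.

Suppose $\mathsf h^2\le1/(16I)$ for one cluster, whatever its switch date. Conditioning on the layout gives $\mathsf h\le1/4$ for the whole trial under any design. The total variation distance is then at most $1/4$. A half-width below $\delta/2$ would give a test with total error at most $2\gamma\le1/2$, which is impossible. Hence $r_\gamma\ge\delta/2$.

For Bernoulli probabilities $p,p'\in[1/4,3/4]$, we have $\mathsf h^2\le2(p-p')^2$. Taking $P_{ij}\equiv1/2$ therefore gives $r_\gamma\ge c(IN)^{-1/2}$. This suffices when $N\tau^2<1$.

Suppose now that $N\tau^2\ge1$. Put $\ell_0=\lceil\log_2J\rceil$ and $\ell=\lceil\log_2\min(J,N\tau^2)\rceil$, so that $\ell+1\asymp L$. Consider the following Faber–Schauder functions $\phi$ on $[0,2^{\ell_0}]$. Level $0$ consists of $u/2^{\ell_0}$. Level $k=1,\ldots,\ell$ consists of the symmetric tents of height one on the $2^{k-1}$ dyadic intervals of length $2^{\ell_0-k+1}$. Set

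$$P_j=\tfrac12+a\sum_\phi U_\phi\,\phi(j),\qquad a^2=\min\Big\{\frac{\tau^2}{2(\ell+1)},\frac1{64(\ell+1)^2}\Big\},$$

where the $U_\phi$ are independent with density $\cos^2(\pi u/2)$ on $[-1,1]$. At most one function per level is nonzero at any point. Hence $|P_j-\frac12|\le1/8$ and $\operatorname{var}(P_j)\le\tau^2/2$, so (2) holds.

Fix a date $s$, and interpolate $1(u>s)$ linearly between the multiples of $2^{\ell_0-\ell}$. This gives

$$1(j>s)=\sum_\phi g_\phi\,\phi(j)+e_j,\qquad|g_\phi|\le1,\quad|e_j|\le1.$$

A tent has a nonzero coefficient only if the step function differs at the two ends of its interval. There is thus at most one nonzero coefficient per level. The remainder is nonzero in at most $2^{\ell_0-\ell}-1$ periods, so $n\|e\|^2\le2/\tau^2$.

Reveal the variables $U_\phi+\delta g_\phi/a$, which are the $U_\phi$ themselves when the effect is zero. This can only increase the Hellinger distance. The square root of the density of $U_\phi$ has a derivative with squared $L^2$ norm $\pi^2/4$. A shift by $v$ therefore contributes at most $\pi^2v^2/4$ to $\mathsf h^2$.

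Given revealed values in the common support, the two sets of risks lie in $[1/4,3/4]$ and differ by $\delta e_j$. For one cluster, then,

$$\mathsf h^2\le\delta^2\Big\{\frac{\pi^2(\ell+1)}{4a^2}+\frac4{\tau^2}\Big\}\le\frac{C\delta^2L^2}{\min(\tau^2,1/L)}.$$

Choose $\delta^2=c\min(\tau^2,1/L)/(IL^2)$ with $c$ small. Together with the bound $c(IN)^{-1/2}$, this gives $r_\gamma\ge c\varrho$. ∎

### Appendix D. Proofs of Theorem 1(c) and Theorem 3

We use the van Trees inequality (Gill and Levit, 1995) in the following form. Suppose a regular one-parameter family has Fisher information at most $\mathcal I$, and $\delta$ has prior density $r^{-1}\cos^2\{\pi\delta/(2r)\}$ on $[-r,r]$. Then every estimator has Bayes mean squared error at least $(\mathcal I+\pi^2/r^2)^{-1}$.

**Lemma.** *Consider a sequence of trials with $\nu$ fixed. Let $G_0,G_1$ be covariance matrices and $v$ a vector such that*

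$$\operatorname{tr}(\Pi G_1)\le(J-1)\tau^2,\qquad\max_j(G_0+G_1)_{jj}\log(IJ)\to0,\qquad\|v\|_\infty\le1.$$

*Suppose that every layout in the support of the design admits a decomposition $x_{s_i}=v+h_0+h_i+e_i$, with $h_0$ in the range of $G_0$ and each $h_i$ in the range of $G_1$, such that*

$$h_0^TG_0^+h_0+\sum_{i=1}^I\big(h_i^TG_1^+h_i+\|e_i\|^2/\varepsilon\big)\le\mathcal I.\tag{16}$$

*If $\mathcal I\to\infty$, every estimator has worst-case mean squared error at least $\{1-o(1)\}/\mathcal I$ on $\mathcal M(\tau,\nu)$.*

*Proof.* Fix $R>0$ and $0<\nu'<\nu$. Choose an interval $[\mu-2\omega,\mu+2\omega]$ on which $\nu'\le p(1-p)\le\nu$. Let $\psi$ be a smooth 1-Lipschitz map of the line into this interval, equal to the identity on $[\mu-\omega,\mu+\omega]$.

Give $\delta$ the prior above with $r=R/\sqrt{\mathcal I}$. Independently draw $\xi_0\sim N(0,G_0)$ and $\xi_1,\ldots,\xi_I\sim N(0,G_1)$. Consider an auxiliary trial with risks

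$$\psi(\mu-\delta v_j+\xi_{0j}+\xi_{ij}+\delta X_{ij}).$$

Given the layout, reveal $\xi_i+\delta h_i$ for $i=0,\ldots,I$. The Fisher information about $\delta$ in these variables is the sum of the quadratic forms in $h_0,\ldots,h_I$ in (16). Given them, the argument of $\psi$ depends on $\delta$ only through $\delta e_{ij}$. The outcomes therefore add information at most $n\sum_i\|e_i\|^2/\nu'$. The Bayes risk is at least

$$\{\mathcal I(\nu/\nu'+\pi^2/R^2)\}^{-1}.$$

Now replace each $\xi_i$ by zero if $\|\xi_i\|_\infty>\omega/4$. By the Gaussian tail bound, the probability of any replacement tends to zero. Once $2r\le\omega/2$, both $P_{ij}=\mu-\delta v_j+\xi_{0j}+\xi_{ij}$ and $P_{ij}+\delta$ lie within $\omega$ of $\mu$, so $\psi$ has no effect. Given $(\delta,\xi_0)$, the $P_i$ are independent and identically distributed with covariance at most $G_1$. We have thus defined a prior on $\mathcal M(\tau,\nu)$.

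Estimators may be clipped to $[-r,r]$, after which their loss is at most $4R^2/\mathcal I$. The replacement therefore changes the Bayes risk by $o(1/\mathcal I)$. Finally, let $R\to\infty$ and $\nu'\to\nu$. ∎

*Proof of Theorem 1(c).* Put $\vartheta=(\tau^2+\varepsilon)^{1/2}$, and write $x_{s_i}=\bar x+d_i\mathbf 1+z_i$ with $|d_i|\le1$. Apply the Lemma with

$$G_0=0,\qquad G_1=G_*+\vartheta\mathbf 1\mathbf 1^T,\qquad v=\bar x,\qquad h_0=0,$$

$$h_i=d_i\mathbf 1+G_*V_*^{-1}z_i,\qquad e_i=\varepsilon V_*^{-1}z_i.$$

The left side of (16) is at most $I(K+1/\vartheta)$. Since $K\ge\operatorname{tr}\Gamma/\{(J-1)\tau^2+\varepsilon\}$, we have $K\to\infty$ and $1/\vartheta=o(K)$. This proves the first claim.

For an arbitrary design, use (7) and replace $(\bar x,d_i,z_i,G_*,V_*)$ by $(-y_0,c_{s_i},y_{s_i},G_J,V_J)$. The bound in (16) becomes $I(K_J+1/\vartheta)$ for every layout. ∎

*Proof of Theorem 3.* Take $k_0=\lfloor\min(J/2,N\tau^2/L)\rfloor$. Then $\log k_0\sim L$, and (10) at $u=0$ gives $H\sim\sqrt JL/\pi$. Put

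$$K_0=\frac{H^2}{(J-1)\tau^2}\sim\frac{L^2}{\pi^2\tau^2}.$$

Let $\bar\kappa$ be the average of $\kappa(s_i-s_{i'})$ over $i\ne i'$.

For the upper bound, first draw the dates independently and uniformly. Parseval's identity and (8) give $E(\bar\kappa^2)\le H^{-2}\sum_k\sigma_k^2=O(L^{-2})$. Our design is this distribution conditioned on $|\bar\kappa|\le L^{-1/2}$, an event of probability $1-O(1/L)$. Set

$$\tilde w_i=w_{s_i}-\frac1{I-1}\sum_{i'\ne i}w_{s_{i'}},\qquad\hat\delta=\frac{\sum_i\tilde w_i^T\overline Y_i}{I(1-\bar\kappa)}.$$

We have $\sum_i\tilde w_i=0$ and $\sum_i\tilde w_i^Tx_{s_i}=I(1-\bar\kappa)$. Hence $\hat\delta$ is unbiased given the layout.

Before conditioning, $E(\tilde w_i\tilde w_i^T)=\frac I{I-1}E(w_sw_s^T)$. Conditioning increases the expectation of a nonnegative variable by a factor of at most $1+o(1)$. By (3), (9) and $k_0\varepsilon\le J\tau^2/L$, the mean squared error is at most $\{1+o(1)\}/\{(I-1)K_0\}$.

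For the lower bound, fix $A>0$ and put

$$G_\Lambda=(J-1)\tau^2\Lambda/H,\qquad G_0=AG_\Lambda,\qquad G_1=G_\Lambda+\tau^2\mathbf 1\mathbf 1^T.$$

The diagonal entries of $G_0+G_1$ are at most $(A+2)\tau^2$, so the covariance conditions of the Lemma hold. Let $\tilde y_s$ be the projection of $y_s$ onto the frequencies $|k|\le k_0$. Take

$$v=-y_0,\qquad h_0=\frac1I\sum_i\tilde y_{s_i},\qquad h_i=c_{s_i}\mathbf 1+\tilde y_{s_i}-h_0,\qquad e_i=y_{s_i}-\tilde y_{s_i}.$$

Since $\tilde y_s^TG_\Lambda^+\tilde y_t=K_0\kappa(s-t)$,

$$h_0^TG_0^+h_0\le K_0/A,\qquad\sum_ih_i^TG_1^+h_i\le(I-1)K_0(1-\bar\kappa)+I/\tau^2.$$

Young's (1913) inequality states that $\sum_{k=1}^m\cos(kx)/k\ge-1$ for all $m$ and $x$. With (10), it gives $\bar\kappa\ge-C/L$ for every layout.

If $k_0=\lfloor J/2\rfloor$, then $e_i=0$. Otherwise, (8) gives $\|e_i\|^2/\varepsilon\le CN/(\nu k_0)=O(L/\tau^2)=o(K_0)$. Thus (16) holds for all layouts with $\mathcal I=(I-1)K_0\{1+1/A+o(1)\}$. Apply the Lemma and let $A\to\infty$. ∎

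### Appendix E. Proof of Proposition 2

(a) The $S$ dates divide the periods into $S+1$ consecutive groups, some possibly empty. Within a group, no cluster changes treatment. Use the lower-bound construction of Appendix C with the group index in place of $j$ and with $\ell=\ell_0=\lceil\log_2(S+1)\rceil$. The variance bound there holds in each period, so (2) is satisfied whatever the group sizes. The remainder $e$ vanishes, so the Hellinger bound does not involve $J$ or $n$. The claim follows.

(b) Put $\rho=1-1/J$, $\delta=0$ and

$$P_j=\tfrac12+\tfrac\tau4\{\epsilon+\cos(\pi Qj/J+\Phi)\}.$$

Here $\epsilon$ is a random sign, $\Phi$ is uniform on $[0,2\pi]$, and $\Pr(Q=k)=\rho^k/(k\log J)$ for $k\ge1$. The three variables are independent. The covariance at lag $h$ is

$$\frac{\tau^2}{16}-\frac{\tau^2\log|1-\rho e^{\pi\mathrm ih/J}|}{32\log J}.$$

It is positive and decreasing for $0\le h\le J$, and (2) holds.

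Extend the process to $2J$ periods. Its covariance $\tilde G$ is circulant. The eigenvalue at frequency zero is at least $c\tau^2J$. Since $\rho^J\ge1/4$, the eigenvalue at frequency $1\le|k|\le J$ is at least $c\tau^2J/(|k|\log J)$.

Apply (7) and (8) with $2J$ in place of $J$, and put $g_s=c_s\mathbf 1+y_s$. For every $s$,

$$g_s^T\tilde G^{-1}g_s\le\frac C{\tau^2}\Big(1+\log J\sum_{k=1}^J\frac1k\Big)\le\frac{C\log^2J}{\tau^2}.$$

Pad the weights with zeros to length $2J$. Their two constraints give $\sum_iw_i^Tg_{s_i}=1$. By the Cauchy–Schwarz inequality, $\sum_iw_i^T\tilde Gw_i\ge c\tau^2/(I\log^2J)$ for every layout. The lower bound in (3) completes the proof. ∎
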